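\documentclass[onecolumn,11pt,journal]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\renewcommand{\IEEEQED}{\IEEEQEDopen}

\begin{document}

\title{An Elementary Derivation of the DMT of Real and Quaternionic Lattice Codes}
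\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Vehkalahti and Luzzi, which
determines the best diversity-multiplexing gain trade-off (DMT) of space-time
codes with real or quaternionic codewords, and shows that full lattices with
non-vanishing determinant attain it. We first triangularize the channel by the
Gram--Schmidt process. The upper bound then follows from the pigeonhole
principle, and its achievability from Hadamard's inequality. No eigenvalues,
outage formula or Laplace principle are needed, and one argument covers real and
quaternionic codes over any number of fading blocks. As a corollary we obtain the
DMT of $\Q$-central division algebra codes under every embedding into $M_n(\C)$.
This includes the regular representation, a case which the same authors left as a
conjecture.
\end{abstract}

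\section{Introduction}

The DMT of Zheng and Tse \cite{ZT} measures how fast the error probability of a
space-time code can decay when its rate grows with the signal-to-noise ratio.
Elia \emph{et al.} \cite{EKPKL} showed that a $2n^2$-dimensional lattice in
$M_n(\C)$ has the best possible DMT as soon as it has the non-vanishing
determinant (NVD) property, and Lu \cite{Lu} carried this over to several fading
blocks.

For lattices of smaller dimension the NVD property no longer guarantees
optimality. The $n^2$-dimensional lattices coming from $\Q$-central division
algebras are a natural test case. After partial results in \cite{VLL,LVG},
Vehkalahti and Luzzi \cite{LV18,VL} found two curves $d_1$ and $d_2$ which bound
the DMT of all codes in $M_n(\R)$ and in $M_{n/2}(\HH)$ respectively. They proved
that every $n^2$-dimensional NVD lattice in either space attains the corresponding
curve, and that over $k$ blocks the curves become $kd_1$ and $kd_2$. These are
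Theorems 3--10 of \cite{VL}.

In this paper we prove all eight statements by one elementary argument. We write
the channel matrix as $H=QR$ and work only with the lengths of the rows of $R$,
which are independent. When these rows are short, the received constellation fits
into a small box, and many codewords must be close to each other. In the other
direction, Hadamard's inequality shows that an NVD code can only fail if the rows
are short, relative to the noise, for some ordering of the columns of $H$. Both
probabilities are then estimated one row at a time.

Finally we consider division algebra codes. Since our proofs only use distances up
to constant factors, they also apply to conjugates of real and quaternionic
lattices. This proves Conjecture 2 of \cite{VL}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the channel model and the coding schemes. Section
\ref{sec:previous} describes earlier methods and what we borrow from them. Section
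\ref{sec:main} contains the whole proof of the main result. Section
\ref{sec:algebra} applies it to division algebras.

\section{Notation and preliminaries}\label{sec:prelim}

We write $f\dotleq g$ if $\limsup_{\rho\to\infty}\log(f/g)/\log\rho\leq 0$, and
$f\doteq g$ if also $g\dotleq f$. The letter $c$ denotes positive constants which
may change from line to line. They never depend on $\rho$, on the channel or noise
realization, or on the choice of codewords.

\subsection{Channel model and DMT}
We work from the start with $k\geq1$ fading blocks, the single-block channel being
the case $k=1$. With $n$ transmit antennas, $m$ receive antennas and
signal-to-noise ratio $\rho\geq 1$, the output is
\begin{equation}\label{channel}
Y_c^{(l)}=\sqrt{\rho/n}\;H_c^{(l)}X^{(l)}+W_c^{(l)},\qquad l=1,\ldots,k.
\end{equation}
Here $X^{(l)}\in M_n(\C)$, and all entries of the $m\times n$ matrices $H_c^{(l)}$
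and $W_c^{(l)}$ are independent $\mathcal{N}_{\C}(0,1)$ variables. We abbreviate
$X=(X^{(1)},\ldots,X^{(k)})$, and likewise for other $k$-tuples. Tuples are
multiplied block by block, and $\norm{X}^2$ is the sum of the squared moduli of
all entries. The receiver knows $H_c$ and uses maximum likelihood decoding.

\begin{definition}
A \emph{coding scheme} of multiplexing gain $r\geq0$ is a family of finite sets
$\Code=\Code(\rho)\subset M_n(\C)^k$, with at least two elements for large $\rho$,
such that
\begin{equation}\label{scheme}
\abs{\Code}\doteq\rho^{knr},\qquad
\frac{1}{\abs{\Code}}\sum_{X\in\Code}\norm{X}^2\leq kn^2 .
\end{equation}
It has \emph{diversity gain} $d(r)$ if its average error probability satisfies
$P_e\doteq\rho^{-d(r)}$.
\end{definition}

\begin{definition}
On $0\leq r\leq\min(m,n/2)$, let $d_1(r)$ be the linear interpolation of
$(m-r)(n-2r)$ between the points with $2r\in\Z$. For even $n$, let $d_2(r)$ be its
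linear interpolation between the points with $r\in\Z$. Both functions are zero for
larger $r$.
\end{definition}

\subsection{Lattice coding schemes}
A lattice $\Lat\subset M_n(\C)^k$ has the \emph{NVD property} if
$\prod_{l}\abs{\det X^{(l)}}$ is bounded away from zero on $\Lat\setminus\{0\}$.
The coding scheme of a $D$-dimensional lattice is
\begin{equation}\label{latticescheme}
\Code_{\Lat}(\rho)=M^{-1}\{X\in\Lat:\ 0<\norm{X}\leq M\},\qquad M=\rho^{knr/D}.
\end{equation}
It satisfies \eqref{scheme}, because a ball of large radius $M$ contains about
$cM^D$ lattice points. When $r=0$ we assume that the set \eqref{latticescheme} is
not empty, so that it contains a pair $\pm X$.

For even $n$, the space $M_{n/2}(\HH)\subset M_n(\C)$ consists of the matrices
\begin{equation}\label{quat}
\begin{pmatrix}A&-B^*\\ B&A^*\end{pmatrix},\qquad A,B\in M_{n/2}(\C),
\end{equation}
where $*$ is entrywise conjugation. Like $M_n(\R)$, it has real dimension $n^2$.

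\section{Previous methods for computing the DMT}\label{sec:previous}

The proofs in \cite{LV18,VL} follow \cite{ZT,EKPKL}. For the upper bound, the
error probability is compared with the outage probability, which is evaluated from
the joint eigenvalue density of a real or quaternionic Wishart matrix. This takes
the Laplace principle, a separation of the eigenvalue exponents, and the solution
of a linear program. For achievability, the mismatched eigenvalue bound gives a
family of estimates for the minimum distance, and these are integrated against the
same density over several regions.

Part of this work can be packaged in the approximate universality criterion of
Tavildar and Viswanath \cite{TV}, or in the bound of Ordentlich and Erez
\cite[Theorem 3]{OE} on the minimum distance in terms of mutual information. These
results concern complex codes. They reduce achievability to the outage exponent,
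which must still be computed.

Triangular decompositions also have a history in this subject, and they are the
closest precedent for our approach. Slock \cite{Slock} used an ordered LDU
decomposition of the Gram matrix, in place of its eigenvalues, to study the DMT of
complex channels. Jiang and Varanasi \cite{JV} found the diversity of each layer of
V-BLAST under greedy ordering, which is the column pivoting rule of Businger and
Golub \cite{BG}. Ozyurt and Torlak \cite{OT} derived the joint law of the pivots,
using the fact that all orderings are equally likely.

We use the same pivoting rule and the same symmetry, but we never need the law of
the pivoted matrix. A union bound over the orderings leaves us with the unpivoted
one, which is described by Bartlett's classical decomposition \cite{Bartlett}
(Lemma \ref{bartlett}). The step which makes this possible is Lemma \ref{pivot}.
It links the rows of $R$ directly to the determinant of a codeword, through the
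regularized distance $\norm{X}^2+\rho\norm{HX}^2$ known from MMSE lattice decoding
\cite{JE}. Our upper bound is a crude form of the sphere packing argument, and our
final estimate is a Chernoff bound. None of the results cited in this section is
assumed below.

\section{The DMT of real and quaternionic codes}\label{sec:main}

\subsection{A common channel model}
We treat both kinds of codes as subsets of $M_p(\F)^k$, with the following
parameters.
\[
\begin{array}{c|cccc|c}
\F&\beta=\dim_{\R}\F&p&q&s=2nr/(\beta p)&d_{\F}\\ \hline
\R&1&n&2m&2r&d_1\\
\HH&4&n/2&m&r&d_2
\end{array}
\]
In this notation $\abs{\Code}\doteq\rho^{k\beta ps/2}$, and a lattice of dimension
$kn^2=k\beta p^2$ has $M=\rho^{s/(2p)}$ in \eqref{latticescheme}. A matrix over
$\F$ is called \emph{standard Gaussian} if its real coordinates are independent
$\mathcal{N}(0,1/2)$ variables.

Consider one block. If $\F=\R$, we stack the real and imaginary parts of each of
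$Y_c$, $H_c$ and $W_c$. If $\F=\HH=\C+\C\jj$, we split $H_c=(H_1\ H_2)$ into two
halves and put $H=H_1+H_2\jj$, and similarly for $Y_c$ and $W_c$. Since
$\jj z=z^*\jj$ for $z\in\C$,
\[
(H_1+H_2\jj)(A-B^*\jj)=(H_1A+H_2B)+(-H_1B^*+H_2A^*)\jj .
\]
Hence the matrix \eqref{quat} acts as the quaternion matrix $A-B^*\jj$, and we
identify the two. This respects products and divides $\norm{X}^2$ by $2$, so upper
bounds on norms of codewords remain valid. In both cases \eqref{channel} becomes
\[
Y=\sqrt{\rho/n}\;HX+W,\qquad X\in M_p(\F)^k,
\]
where the blocks of $H$ and $W$ are independent standard Gaussian $q\times p$
matrices over $\F$.

For $X\in M_p(\F)$ put $\nu(X)=\abs{\det X}^{2p/n}$, the determinant being taken in
$M_n(\C)$. The function $\nu$ is multiplicative and homogeneous of degree $2p$. It
equals $1$ on permutation matrices, which have finite order, and on triangular
matrices with unit diagonal, which are unipotent. If $x_1,\ldots,x_p\in\F^p$ are
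the rows of $X$, Hadamard's inequality gives
\begin{equation}\label{hadamard}
\nu(X)\leq\norm{x_1}^2\cdots\norm{x_p}^2 .
\end{equation}
For $\F=\HH$ we use here that rows $i$ and $p+i$ of \eqref{quat} both have length
$\norm{x_i}$.

\subsection{Triangular form of the channel}
Let $L=\min(p,q)$. We call a $q\times p$ matrix $H$ over $\F$ \emph{generic} if any
$L$ of its columns are linearly independent, with scalars acting on the right. A
standard Gaussian matrix is almost surely generic, and we only consider generic
channels. The Gram--Schmidt process gives $H=QR$, where $Q$ has $L$ orthonormal
columns and $R$ is an upper triangular $L\times p$ matrix with positive real
diagonal. In particular $\norm{HX}=\norm{RX}$ for all $X$. For $1\leq i\leq L$ we
set
\[
\xi_i(H)=\sum_{j=i}^p\abs{R_{ij}}^2,\qquad N_i=\frac{\beta}{2}(p+q+1-2i).
\]

\begin{lemma}\label{bartlett}
If $H$ is standard Gaussian, then $\xi_1,\ldots,\xi_L$ are independent, and $\xi_i$
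has density $x^{N_i-1}e^{-x}/\Gamma(N_i)$.
\end{lemma}
\begin{IEEEproof}
Condition on the first $j-1$ columns of $H$, and extend the columns of $Q$ which
they determine to an orthonormal basis of $\F^q$. The coordinates of column $j$ in
this basis are again standard Gaussian. The first of them are the $R_{ij}$ with
$i<j$, and for $j\leq L$ the remaining $q-j+1$ form a vector of length $R_{jj}$.
Thus the entries of $R$ are independent, and $\xi_i$ is distributed as a sum of
$\beta(q-i+1)+\beta(p-i)=2N_i$ squares of independent $\mathcal{N}(0,1/2)$
variables.
\end{IEEEproof}

The curves $d_1$ and $d_2$ can be read from the numbers $N_1>\cdots>N_L>0$. Put
\[
\alpha_i(s)=\min\{1,\max\{0,i-s\}\},\qquad g(s)=\sum_{i=1}^L N_i\,\alpha_i(s).
\]
The function $g$ is continuous, linear between consecutive integers, and zero for
$s\geq L$. At an integer $0\leq s\leq L$ it equals
$\sum_{i>s}N_i=\frac{\beta}{2}(p-s)(q-s)$. Comparing with the table, we find
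$g(s)=d_{\F}(r)$.

\subsection{DMT upper bound for arbitrary codes}

\begin{thm}\label{upper}
Every coding scheme in $M_p(\F)^k$ with multiplexing gain $r$ satisfies
$P_e\dotgeq\rho^{-kd_{\F}(r)}$. That is, the DMT is at most $kd_1(r)$ in
$M_n(\R)^k$, and at most $kd_2(r)$ in $M_{n/2}(\HH)^k$.
\end{thm}
\begin{IEEEproof}
Fix $0\leq\sigma<s$, or $\sigma=0$ if $s=0$. Write $\alpha_i=\alpha_i(\sigma)$, so
that $\sum_i(1-\alpha_i)\leq\sigma$. By Lemma \ref{bartlett}, the event
\[
\mathcal{E}=\{\xi_i(H^{(l)})\leq\rho^{-\alpha_i}\ \text{for all }i,l\}
\]
has probability $\PP(\mathcal{E})\doteq\prod_i\rho^{-kN_i\alpha_i}=\rho^{-kg(\sigma)}$.
We show that on $\mathcal{E}$ the conditional error probability is at least a
constant for large $\rho$. The theorem then follows by letting $\sigma\to s$.

Fix $H\in\mathcal{E}$. By \eqref{scheme}, at least three quarters of the codewords
satisfy $\norm{X}\leq b$, where $b=2n\sqrt{k}$. For these codewords, row $i$ of
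$\sqrt{\rho}\,R^{(l)}X^{(l)}$ is a vector in $\R^{\beta p}$ of length at most
$b\rho^{(1-\alpha_i)/2}$. So the points $\sqrt{\rho}\,RX$ lie in a box which can be
divided into
\[
J=\prod_{i=1}^L\big\lceil\rho^{(1-\alpha_i)/2}\big\rceil^{k\beta p}
\dotleq\rho^{k\beta p\sigma/2}
\]
cubes of side $2b$. For large $\rho$ we have $J\leq\abs{\Code}/2$, since either
$\sigma<s$ or $J=1$.

Pair off these codewords inside each cube. At most $J$ are left over, so we get at
least $\abs{\Code}/8$ disjoint pairs $\{X,X'\}$, each with
\begin{equation}\label{close}
\sqrt{\rho}\,\norm{H(X-X')}=\sqrt{\rho}\,\norm{R(X-X')}\leq c .
\end{equation}
For any decoder, the error probabilities of $X$ and $X'$ add up to at least
$\int\min(f_X,f_{X'})$, where $f_X$ and $f_{X'}$ are the two output densities.
These are translates of a fixed Gaussian density, with centers at bounded distance
by \eqref{close}. The integral is therefore at least a positive constant. Summing
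over the pairs and dividing by $\abs{\Code}$ proves the claim.
\end{IEEEproof}

\subsection{DMT of lattice codes with NVD}
Achievability rests on the following deterministic inequality for a single block.

\begin{lemma}\label{pivot}
For every generic $q\times p$ matrix $H$ there is a permutation matrix $P$ such
that, for all $X\in M_p(\F)$,
\[
\nu(X)\prod_{i=1}^L\big(1+\rho\,\xi_i(HP)\big)\leq
p^p\big(\norm{X}^2+\rho\norm{HX}^2\big)^p .
\]
\end{lemma}
\begin{IEEEproof}
Order the columns of $H$ by always choosing next a column farthest from the span of
those already chosen. This gives $HP=QR$ with $\abs{R_{ij}}\leq R_{ii}$ for $j>i$,
because $\abs{R_{ij}}$ is at most the distance from column $j$ to the span of the
first $i-1$ columns. Hence $\xi_i=\xi_i(HP)\leq pR_{ii}^2$.

Divide row $i$ of $R$ by $R_{ii}$, and append the last $p-L$ rows of the identity
matrix. The resulting $p\times p$ matrix $U$ is triangular, with unit diagonal and
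entries of modulus at most $1$. Let $z_1,\ldots,z_p$ be the rows of $Z=UP^{-1}X$.
Then $\norm{z_i}^2\leq p\norm{X}^2$ by the Cauchy--Schwarz inequality. For
$i\leq L$, the vector $R_{ii}z_i$ is a row of the matrix $RP^{-1}X$, whose norm is
$\norm{HX}$, so $\xi_i\norm{z_i}^2\leq p\norm{HX}^2$. Setting $\xi_i=0$ for $i>L$,
we obtain
\[
(1+\rho\,\xi_i)\norm{z_i}^2\leq p\big(\norm{X}^2+\rho\norm{HX}^2\big),
\qquad i=1,\ldots,p.
\]
Multiply these inequalities, and use $\nu(X)=\nu(Z)\leq\prod_i\norm{z_i}^2$ from
\eqref{hadamard}.
\end{IEEEproof}

\begin{thm}\label{lower}
Let $\Lat$ be a $kn^2$-dimensional NVD lattice in $M_p(\F)^k$. Then the scheme
$\Code_{\Lat}(\rho)$ satisfies $P_e\doteq\rho^{-kd_{\F}(r)}$. That is, its DMT is
$kd_1(r)$ in the real case and $kd_2(r)$ in the quaternionic case.
\end{thm}
\begin{IEEEproof}
By Theorem \ref{upper} it remains to show $P_e\dotleq\rho^{-kg(s)}$, and we may
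assume $s<L$. If the decoder fails, then some difference $\Delta$ of two distinct
codewords satisfies
\begin{equation}\label{error}
\rho\norm{H\Delta}^2\leq 4n\norm{W}^2 .
\end{equation}
We have $\norm{\Delta}\leq2$, and the NVD property gives
$\prod_l\nu(\Delta^{(l)})\geq cM^{-2pk}=c\rho^{-ks}$. Applying Lemma \ref{pivot} in
each block, we see that an error forces
\[
\prod_{l=1}^k\prod_{i=1}^L\big(1+\rho\,\xi_i(H^{(l)}P^{(l)})\big)
\leq c\rho^{ks}\big(1+\norm{W}^2\big)^{kp}
\]
for at least one of the $(p!)^k$ tuples $P$ of permutation matrices. For each
\emph{fixed} $P$, the tuple $HP$ is standard Gaussian and independent of $W$. So the
union bound, Markov's inequality and Lemma \ref{bartlett} give, for any fixed $t>0$,
\begin{equation}\label{markov}
P_e\leq c\;\EE\big[(1+\norm{W}^2)^{kpt}\big]
\Big(\rho^{st}\prod_{i=1}^L\EE\big[(1+\rho\,\xi_i)^{-t}\big]\Big)^k,
\end{equation}
where $\xi_i$ has the density in Lemma \ref{bartlett}. The first expectation is a
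finite constant. For $0<u<\min(t,N_i)$ we have
$(1+\rho\,\xi_i)^{-t}\leq\rho^{-u}\xi_i^{-u}$ and $\EE[\xi_i^{-u}]<\infty$.
Therefore
\[
\EE\big[(1+\rho\,\xi_i)^{-t}\big]\dotleq\rho^{-\min(t,N_i)} .
\]
Now choose $t=N_h$, where $h=\lfloor s\rfloor+1\leq L$. Since the $N_i$ decrease,
\[
\sum_{i=1}^L\min(t,N_i)-st=(h-s)N_h+\sum_{i>h}N_i=g(s),
\]
and \eqref{markov} becomes $P_e\dotleq\rho^{-kg(s)}$.
\end{IEEEproof}

\begin{rem}
Both proofs also apply to $\F=\C$, with $(\beta,p,q,s)=(2,n,m,r)$ and lattices of
dimension $k\beta p^2=2kn^2$. They then give the upper bound of \cite{ZT} for
minimum delay codes, and the optimality of NVD lattices from \cite{EKPKL,Lu}.
\end{rem}

\section{The DMT of division algebra codes under any embedding}\label{sec:algebra}

The regular representation of a division algebra need not produce real or
quaternionic matrices, but it produces a conjugate of a real or quaternionic
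lattice \cite{VLL}. The invariance of the DMT under this conjugation was stated in
\cite{LVG}, and the resulting classification was later posed as Conjecture 2 in
\cite{VL}. We now prove it. The underlying idea is the familiar one that an
invertible antenna correlation does not change the DMT of a channel; see for
example \cite{YB}.

\begin{proposition}\label{conjugate}
Let $\Lat$ be as in Theorem \ref{lower}, and let $A\in GL_n(\C)^k$. Then the coding
scheme of the lattice $A\Lat A^{-1}$ has DMT $kd_{\F}(r)$.
\end{proposition}
\begin{IEEEproof}
The code is $A\Code'A^{-1}$, where $\Code'\subset M^{-1}\Lat$ has
$\abs{\Code'}\doteq\rho^{knr}$ elements, all of norm at most $c$. Put $G=H_cA$. For
a difference $\Delta$ of elements of $\Code'$, the received distance
$\sqrt{\rho/n}\,\norm{G\Delta A^{-1}}$ is within constant factors of
$\sqrt{\rho}\,\norm{G\Delta}$. The density of $G$ is proportional to
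$\exp(-\norm{GA^{-1}}^2)$. Hence there are constants $a_1,a_2,c_1,c_2>0$ such that,
for every measurable set $S$,
\begin{equation}\label{compare}
c_1\,\PP\{a_1H_c\in S\}\leq\PP\{G\in S\}\leq c_2\,\PP\{a_2H_c\in S\}.
\end{equation}

By the left inequality, the channel $G/a_1$, rewritten over $\F$, lies in the event
$\mathcal{E}$ from the proof of Theorem \ref{upper} with probability at least
$c_1\PP(\mathcal{E})$. In that case the same pairing, with $b$ a bound for the norms
in $\Code'$, gives at least $\abs{\Code'}/8$ disjoint pairs with
$\sqrt{\rho}\,\norm{G\Delta}\leq c$. These pairs are at bounded received distance,
so $P_e\dotgeq\rho^{-kg(s)}$ as before.

Conversely, an error implies $\rho\norm{G\Delta}^2\leq c\norm{W_c}^2$ for some
difference $\Delta\neq0$. Conditioning on $W_c$ and using the right inequality in
\eqref{compare}, we may replace $G$ by $a_2H_c$ at the cost of a factor $c_2$. This
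is the event \eqref{error} with a different constant, and with
$\norm{\Delta}\leq c$. The proof of Theorem \ref{lower} shows that its probability
is $\dotleq\rho^{-kg(s)}$.
\end{IEEEproof}

Let $K$ be a totally real number field with embeddings
$\tau_1,\ldots,\tau_k:K\to\R$, and let $\D$ be a $K$-central division algebra of
index $n$. We use the following standard facts \cite{Reiner}. Each algebra
$\D\otimes_{\tau_l}\R$ is isomorphic to $M_n(\R)$ or to $M_{n/2}(\HH)$, and in the
second case $\D$ is called \emph{ramified} at $\tau_l$. A $\Z$-order
$\Lambda\subset\D$ is a lattice of full dimension $kn^2$ in
$\D\otimes_{\Q}\R=\prod_l\D\otimes_{\tau_l}\R$. For $x\in\Lambda\setminus\{0\}$, the
product of the determinants of its $k$ components is the norm from $K$ to $\Q$ of
its reduced norm, and this is a nonzero integer.

\begin{corollary}\label{algebra}
Let $\psi=(\psi_1,\ldots,\psi_k)$, where $\psi_l:\D\to M_n(\C)$ is any ring
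homomorphism with $\psi_l(a)=\tau_l(a)I$ for $a\in K$. The coding scheme of
$\psi(\Lambda)$ has DMT $kd_1(r)$ if $\D$ is ramified at none of the $\tau_l$, and
$kd_2(r)$ if it is ramified at all of them.
\end{corollary}
\begin{IEEEproof}
In either case the isomorphisms above give an embedding $\phi:\D\to M_p(\F)^k$, and
$\phi(\Lambda)$ is a $kn^2$-dimensional NVD lattice. Both $\phi_l$ and $\psi_l$
extend to $\C$-algebra isomorphisms $\D\otimes_{\tau_l}\C\to M_n(\C)$. Every
$\C$-algebra automorphism of $M_n(\C)$ is inner, so
$\psi(\Lambda)=A\phi(\Lambda)A^{-1}$ for some $A\in GL_n(\C)^k$. Now apply
Proposition \ref{conjugate}.
\end{IEEEproof}

Taking $K=\Q$ and the regular representation for $\psi$, we obtain Conjecture 2 of
\cite{VL}.

\begin{rem}
As observed in \cite{VL}, such algebras show that Theorem \ref{upper} is always
tight. Indeed, totally real fields exist in every degree $k$. Any finitely
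supported family of local invariants in $\Q/\Z$, with sum zero and with values $0$
or $1/2$ at the real places, belongs to a $K$-central division algebra whose index
is their least common denominator \cite[Section 32]{Reiner}. For the real case, take
$1/n$ and $-1/n$ at two finite places. For the quaternionic case, where $n$ is even,
take in addition $1/2$ at the $k$ real places and at $k$ further finite places.
\end{rem}

\end{document}
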